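\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\title[Self-similar spreading of axisymmetric droplets]{Convergence to self-similarity for axisymmetric droplets in the thin film equation with Navier slip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\rdr}{\,r\,\mathrm{d}r}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bR}{\mathbf{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We consider the thin film equation on the plane with zero contact angle and with the mobility given by Navier's slip condition. We prove that every radially symmetric, compactly supported weak solution of finite energy approaches the self-similar source-type solution at an algebraic rate. There is no smallness condition, and the wetted region may have any number of components.

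In self-similar variables, the drift is not the gradient of a potential in the metric determined by the mobility. We freeze the non-variational term at a stationary solution with the same mass distribution beyond the given radius. This produces a Lyapunov functional, and its decay follows from a third order integral inequality that is saturated by the profile.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the large-time behaviour of non-negative, radially symmetric solutions $h$ to
\begin{equation}\label{eq:tfe}
\partial_th+\dv\big((h^2+\kappa h^3)\nabla\Delta h\big)=0\qquad\text{on }\R^2 .
\end{equation}
For $\kappa>0$, this is the lubrication model for a viscous droplet that spreads on a plane under surface tension, with Navier slip at the substrate \cite{Greenspan}. The equation with $\kappa=0$ is its scale invariant limit for very thin droplets, and it possesses a self-similar solution $\bar h$ of any given mass \cite{FB}. The notion of solution is fixed in Section~\ref{sct:hypo}. We show that $h(t)-\bar h(t)$ tends to zero in $L^1(\R^2)$ like a power of $t$, for every $\kappa\ge0$ and for data of any size.

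To describe the approach, let $\kappa=0$, and pass to the variables
\begin{equation}\label{eq:scaling}
h(t,x)=R^{-2}v(\tau,x/R),\qquad R=(1+8t)^{1/8},\qquad \tau=\log R .
\end{equation}
Then $\bar h$ turns into a compactly supported steady state $\bar v$ of
\begin{equation}\label{eq:rescaled0}
\partial_\tau v+\dv\Big(v^2\Big[\nabla\Delta v-\frac xv\Big]\Big)=0 .
\end{equation}
If the mobility were $v$ instead of $v^2$, the last term in the bracket would be the gradient of $|x|^2/2$, and we would have a gradient flow. The force $x/v$ is not a gradient.

We borrow our strategy from the work of Beck, Matthes and Zizza \cite{BMZ} on cross-diffusion systems. They freeze the term that destroys the good structure at the steady state. The frozen problem supplies a Lyapunov functional, made of Bregman distances, together with an inequality between that functional and its dissipation. The error caused by freezing is then absorbed by these two quantities.

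Two changes are needed for \eqref{eq:rescaled0}. First, $x/\bar v$ is not integrable at the contact line, and is undefined beyond it. We therefore use the whole family of steady states $\bar v_s=s^2\bar v(\cdot/s)$. At radius $r$, we replace $x/v$ by $x/\bar v_s$, where $s$ is chosen such that $v$ and $\bar v_s$ have the same mass outside the disc of radius $r$. This force is the gradient of the first variation of a functional $\bK$, and our Lyapunov functional is the sum of $\bK$ and the Dirichlet energy. Second, there is no small parameter, so the error must be absorbed with the exact constant. For this we bound the third order dissipation from below by a first order functional, with equality for every $\bar v_s$, see Proposition~\ref{prp:third}. The curvature of the level sets enters at leading order in that step, and it is compensated with the help of an auxiliary ordinary differential equation. What remains is a polynomial of degree five with a double zero at equilibrium.

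\subsection{Positioning of our results}
The available theory of convergence to self-similarity concerns the linear mobility. Carrillo and Toscani \cite{CT} obtained convergence in $L^1$ on the line, Carlen and Ulusoy \cite{CU} improved this to $H^1$, and Matthes, McCann and Savar\'e \cite{MMS} treated all dimensions. Close to the profile, much finer information is known \cite{Seis,SW}. A second order term has been added by Parsch \cite{Parsch} and by Gnann and Ibrahim \cite{GI}; the latter work uses mass coordinates, as we do. All of these results rely on the gradient flow structure in self-similar variables.

For other mobilities, convergence to the source-type solution has been observed numerically in one dimension \cite{BW} and is widely expected, see the discussion in \cite{BGK}. For the quadratic mobility, well-posedness near travelling waves is known on the line \cite{GGKO} and on the plane \cite{GP}. For large data on the plane, the diameter of the support grows at the self-similar order $t^{1/8}$, by the upper bound of Gr\"un \cite{Grun02} and the lower bound of Fischer \cite{Fischer}. These bounds identify neither the shape of the droplet nor the constant in the spreading law. We know of no earlier convergence result for \eqref{eq:tfe} on $\R^2$.

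Proposition~\ref{prp:third} belongs to the family of integral inequalities introduced by Bernis \cite{Bernis} and extended to higher dimensions in \cite{Grun01,GGU}. As in the method of J\"ungel and Matthes \cite{JM}, we add divergences to an integrand until it has a sign. Here the coefficients of these divergences are functions built from the profile. Section~\ref{sct:bregman} follows the classical method of fields of extremals.

\subsection{General hypotheses}\label{sct:hypo}
Let $\kappa\ge0$ and $\mathsf m(h)=h^2+\kappa h^3$. A \emph{radial solution} is a function $h\ge0$ on $[0,\infty)\times\R^2$ with the following properties.
\begin{itemize}
\item \textbf{Symmetry and support:} $h\in L^\infty(0,\infty;H^1(\R^2))\cap C([0,\infty);L^1(\R^2))$ is radially symmetric and not zero. The radius of its support is locally bounded in $t$.
\item \textbf{Zero contact angle:} for a.e.\ $t$, the function $h(t)$ is continuous and belongs to $H^3_{loc}(\{h(t)>0\})$. For each $T>0$,
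\begin{equation}\label{hyp:bernis}
\int_0^T\!\!\int_{\{h>0\}}\big[\mathsf m(h)|\nabla\Delta h|^2+|\nabla h|^2|D^2h|^2+h^{-2}|\nabla h|^6\big]\dd x\dd t<\infty .
\end{equation}
\item \textbf{Equation:} \eqref{eq:tfe} holds in the sense of distributions, with the flux extended by zero to $\{h=0\}$.
\item \textbf{Energy inequality:} for $t_1=0$ and a.e.\ $t_1>0$, and for all $t_2>t_1$,
\begin{equation}\label{hyp:energy}
\frac12\|\nabla h(t_2)\|_{L^2}^2+\int_{t_1}^{t_2}\!\!\int_{\{h>0\}}\mathsf m(h)|\nabla\Delta h|^2\dd x\dd t\le\frac12\|\nabla h(t_1)\|_{L^2}^2 .
\end{equation}
\end{itemize}
Apart from the symmetry, these are the usual properties of energy-dissipating weak solutions. For $\kappa=0$ and compactly supported data in $H^1$, such solutions were constructed by Gr\"un \cite{Grun03,Grun04}, see also \cite{DF}. Their uniqueness is unknown, so we impose the symmetry on the solution and not just on the datum. We do not address existence; the result applies to every radial solution.

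We use the following theorem of Ferreira and Bernis \cite{FB}. Up to the scaling $\bar v\mapsto\bar v_s$, there is exactly one non-trivial, non-negative, radial and compactly supported $\bar v\in C^1(\R^2)$ such that $R^{-2}\bar v(x/R)$ solves \eqref{eq:tfe} with $\kappa=0$. It is positive on a disc, which we take to be the unit disc, and as a function of the radius $y$ it satisfies
\begin{equation}\label{eq:profile}
\bar v\,(\Delta\bar v)'=y\quad\text{for }y<1,\qquad \lim_{y\uparrow1}(1-y)^{-3/2}\,\bar v(y)\in(0,\infty).
\end{equation}
The substitution $h\mapsto s^2h(t,x/s)$ multiplies the mass by $s^4$ and changes only the value of $\kappa$. Hence we assume throughout that $h$ has the same mass as $\bar v$, and we set $\bar h(t,x)=R^{-2}\bar v(x/R)$.

\subsection{Results}
The functional $\bL$ in our main theorem is defined in \eqref{eq:LR}. It is finite on all radial, compactly supported $H^1$-functions $v\ge0$ with the mass of $\bar v$, and it is positive unless $v=\bar v$.

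\begin{theorem}\label{thm:main}
Let $h$ be a radial solution, and define $v$ by \eqref{eq:scaling}. If $\kappa=0$, then
\begin{equation}\label{eq:decay}
\bL(v(\tau))\le \bL(v(0))\,e^{-\tau/4}\qquad\text{for all }\tau\ge0 .
\end{equation}
If $\kappa>0$, the same holds with a constant depending on $h$ and $\kappa$ in place of $\bL(v(0))$. In both cases, $v(\tau)\to\bar v$ strongly in $H^1(\R^2)$ as $\tau\to\infty$, and there is a constant $C_h$ such that
\begin{equation}\label{eq:L1}
\|h(t)-\bar h(t)\|_{L^1(\R^2)}\le C_h\,(1+t)^{-1/64}\qquad\text{for all }t\ge0 .
\end{equation}
\end{theorem}

This gives the spreading law with its constant. If $\theta\in(0,1)$, and the disc of radius $y_\theta$ carries the fraction $\theta$ of the mass of $\bar v$, then the same fraction of $h(t)$ is carried by a disc of radius $y_\theta(8t)^{1/8}(1+O(t^{-1/64}))$.

\begin{remark}
We do not expect the exponent in \eqref{eq:L1} to be optimal, and the theorem makes no assertion about the contact line itself. Radial symmetry is essential for the definition of $\bK$. The problem for non-symmetric solutions is not settled here.
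\end{remark}

\section{Preliminaries}\label{sct:prelim}
Radial functions are written as functions of $r=|x|$, and integrals without limits are taken over $r>0$. The letter $C$ denotes numerical constants. Let $M=\int\bar v\rdr$. A \emph{droplet} is a radial, compactly supported function $0\le v\in H^1(\R^2)$ with $\int v\rdr=M$. We put
\[
u=\sqrt v,\qquad w=-u_r,\qquad m(r)=\int_r^\infty v(\rho)\,\rho\dd\rho,\qquad r_*=\sup\{r:m(r)>0\},
\]
with $w=0$ on $\{v=0\}$. The energy is $\bE(v)=\frac12\int v_r^2\rdr=2\int u^2w^2\rdr$. As any radial $H^1$-function, $v$ is $O(|\log r|^{1/2})$ at the origin. Since $(u^3)_r=-3u^2w$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:radial}
r\,u(r)^3\le3\,m(r)^{1/2}\Big(\int_r^{\infty}u^2w^2\rho\dd\rho\Big)^{1/2}.
\end{equation}
A droplet is \emph{regular} if it is continuous, lies in $H^3_{loc}(\{v>0\})$, and
\begin{equation}\label{eq:regular}
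\int_{\{v>0\}}\big[V^2+u^2w^2|D^2v|^2+u^2w^6\big]\rdr<\infty,\qquad\text{where }V=v\,(\Delta v)_r .
\end{equation}
We extend $V$ by zero and write $\bD(v)=\int V^2\rdr$.

Let $h$ be a radial solution. Then $v(\tau)$ is a droplet for all $\tau$, and it is regular for a.e.\ $\tau$ by \eqref{hyp:bernis}. With $\eps=\kappa e^{-2\tau}$, the equation and the energy inequality yield
\begin{equation}\label{eq:evol}
\partial_\tau m=r\,v\big[(1+\eps v)V-r\big],\qquad
\frac{\mathrm d}{\mathrm d\tau}\bE(v)\le4\bE(v)-\int(1+\eps v)V^2\rdr
\end{equation}
in the sense of distributions. Moreover, $\limsup_{\tau\downarrow0}\bE(v(\tau))\le\bE(v(0))$.

\section{Stationary solutions}\label{sct:stationary}
The profile is not explicit, so we derive the bounds that we need from \eqref{eq:profile}. By elliptic regularity, $\bar v$ is smooth in the open unit disc. Thus $\bar v(y)=Q(z)$ with $z=(1-y^2)/2$ and $Q\in C^\infty((0,\frac12])$. We have $\Delta\bar v=y^2Q''-2Q'$, and the equation reads
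\begin{equation}\label{eq:Q}
Q\,(4Q''-y^2Q''')=1 .
\end{equation}

\begin{proposition}\label{prp:Q}
On $(0,\frac12]$ one has $Q'>0$ and $0<QQ''\le\frac14$. The function $\nu=QQ''/(Q')^2$ satisfies $\frac16\le\nu\le\frac13$.
\end{proposition}
\begin{proof}
By \eqref{eq:Q}, $y^4Q''(z)=\int_z^{1/2}(1-2z')Q(z')^{-1}\dd z'$, which is positive. Since $Q'(0)=0$, the function $Q$ is increasing. The same formula now gives $QQ''\le\frac14$, and hence $Q'''\le0$ by \eqref{eq:Q}. Inserting $Q\sim cz^{3/2}$ into the formula and integrating twice, we find
\begin{equation}\label{eq:edge}
Q''\sim\tfrac2c\,z^{-1/2},\qquad Q'\sim\tfrac4c\,z^{1/2},\qquad c^2=\tfrac83,\qquad\nu\to\tfrac13\qquad\text{as }z\downarrow0 .
\end{equation}
The function $\frac12(Q')^2-QQ''$ tends to zero at $z=0$ and has derivative $-QQ'''\ge0$. So $\nu\le\frac12$.

Let a dot denote the operator $-(Q/Q')\,\mathrm d/\mathrm dz$, and put $\mu=Q/(y^2Q')$ and $\xi=\mu/(Q')^2$. Then
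\[
\dot\mu=-\mu(2\mu+1-\nu),\qquad\dot\xi=\xi(3\nu-1-2\mu),\qquad\dot\nu=\xi-\nu(1-2\nu+4\mu),
\]
where the last relation is \eqref{eq:Q}. We differentiate it once more and eliminate $\xi$:
\begin{equation}\label{eq:nu}
\ddot\nu=(7\nu-2-6\mu)\dot\nu+\nu\big[(1-2\nu)(3\nu-1)+2\mu(6\nu-1)\big].
\end{equation}
The square bracket is positive for $\frac13<\nu\le\frac12$ and negative for $\nu<\frac16$. This excludes an interior maximum above $\frac13$ and an interior minimum below $\frac16$. At the centre $z=\frac12$, where $\mu\to\infty$, equation \eqref{eq:nu} gives $\dot\nu=\nu(6\nu-1)/3$. The dot differentiates away from the centre, so such extrema cannot be attained there either. The claim follows with \eqref{eq:edge}.
\end{proof}

Next, we use the slope of $\bar u=\sqrt{\bar v}$ as the independent variable. Let $\bar w(y)=-\bar u'(y)=yQ'/(2\bar u)$. A direct calculation gives
\[
-\bar u\bar u''=\tfrac12Q'+(1-2\nu)\bar w^2>0 .
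\]
Hence $\bar w$ is a diffeomorphism from $[0,1)$ onto $[0,\infty)$, and $z^{1/4}\bar w$ has a positive limit at $y=1$. From now on, functions of $y$ and functions of $w\ge0$ are identified through $w=\bar w(y)$. Define
\[
\Theta(w)=\frac y{\bar u},\qquad\Omega(w)=-\bar u\bar u'',\qquad X(w)=w\Theta(w),\qquad e(w)=\frac{w\Theta'(w)}{\Theta(w)} .
\]
They extend smoothly to $w\in\R$, with $\Theta$ odd and the others even. Primes on these functions refer to $w$. We have
\begin{equation}\label{eq:dict}
y\frac{\mathrm d}{\mathrm dy}=\Omega\Theta\frac{\mathrm d}{\mathrm dw},\qquad y\frac{\mathrm d\bar u}{\mathrm dy}=-X\bar u,\qquad\Omega\Theta'=1+X,\qquad\frac w\Theta=\frac{Q'}2,
\end{equation}
and therefore
\begin{equation}\label{eq:e}
\Omega=\frac w\Theta+(1-2\nu)w^2,\qquad e=\frac{1+X}{1+(1-2\nu)X}\in[1,3].
\end{equation}
In particular, $|\Theta|\le C(|w|+|w|^3)$ and $\Omega\le C(1+w^2)$. Since $\Delta\bar v=2(w^2-\Omega-w/\Theta)$, the equation in \eqref{eq:profile} becomes
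\begin{equation}\label{eq:Omega}
\Omega\Omega'=2w\Omega-\frac\Theta2-\frac\Omega\Theta+\frac{w(1+X)}{\Theta^2} .
\end{equation}

Finally, let $\bar m(y)=\int_y^1\bar v(\rho)\,\rho\dd\rho=\int_0^zQ$ and
\begin{equation}\label{eq:omega}
\omega(y)=\frac{y^2\bar v}{y^2\bar v+4\bar m},\qquad k(y)=\int_y^1\frac{\mathrm d\rho}{\rho\,\omega(\rho)} .
\end{equation}
Convexity of $Q$ implies $\bar m\le zQ/2$. Consequently,
\begin{equation}\label{eq:omegabound}
y^2\le\omega\le1,\qquad1-y\le k\le\tfrac12y^{-2}.
\end{equation}

\section{The Lyapunov functional and its dissipation}\label{sct:core}

\subsection{Frozen force and results}
Let $v$ be a droplet. The function $\bar m(y)/y^4$ decreases from $\infty$ to $0$ on $(0,1)$. Hence, for each $r\in(0,r_*)$, there are unique $s>0$ and $\eta\in(0,1)$ with
\begin{equation}\label{eq:seta}
r=s\eta,\qquad m(r)=s^4\bar m(\eta).
\end{equation}
This says that $v$ and $\bar v_s$ have the same mass outside the radius $r$. The functions $s$ and $\eta$ are locally Lipschitz in $r$. The pair $(s,\eta)$ tends to $(1,0)$ as $r\downarrow0$, and to $(r_*,1)$ as $r\uparrow r_*$. Whenever a function of $y$ appears in an integral over $r$, it is evaluated at $y=\eta$. Define
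\[
q=\frac{u}{s\,\bar u(\eta)},\qquad W=rq^2 .
\]
Thus $W/v=r/\bar v_s(r)$ is the frozen force. Differentiation of \eqref{eq:seta} gives
\begin{equation}\label{eq:setaprime}
\eta\,s_r=\omega(1-q^2),\qquad s\,\eta_r=1+\omega(q^2-1).
\end{equation}
We set $W=0$ and $k(\eta)=0$ for $r\ge r_*$, and introduce $\bK(v)=\int r^2k(\eta)\rdr$ and
\begin{equation}\label{eq:LR}
\bL(v)=\bE(v)+\bK(v)-\bE(\bar v)-\bK(\bar v),\qquad
\bR(v)=\bD(v)-8\bE(v)-\int(W^2-2rW)\rdr .
\end{equation}
By \eqref{eq:omegabound}, $r^2k(\eta)\le s^2/2$, so $\bK(v)$ is finite. We shall see in Section~\ref{sct:longtime} that for $\kappa=0$, the functional $\bL$ is dissipated at least at the rate $\frac12\bR$.

For an even function $\ell\in C^2(\R)$, define the following functions of $y$, with $w=\bar w(y)$:
\begin{equation}\label{eq:NTP}
N_\ell=\bar v\,\Omega\,\ell'',\quad T_\ell=\bar v\,\frac{\ell'}\Theta,\quad P_\ell=\bar v\,(w\ell'-\ell),\qquad
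a_\ell=\frac{N_\ell+T_\ell}6,\quad c_\ell=\frac{\omega N_\ell}3 .
\end{equation}
We use the index $E$ for $\ell(w)=2w^2$, which corresponds to the energy.

This section contains three results. The first one reduces the dissipation to first order.

\begin{proposition}\label{prp:third}
There is an even function $\lambda\in C^2(\R)$ with $|\lambda'|\le C(1+|w|^5)$ such that every regular droplet satisfies
\begin{equation}\label{eq:third}
\bD(v)\ge8\bE(v)+\int u^2\lambda(w)\rdr .
\end{equation}
Moreover,
\begin{equation}\label{eq:lambda}
N_\lambda\ge2,\qquad T_\lambda\ge0,\qquad N_\lambda+T_\lambda=2P_\lambda,\qquad\frac{\mathrm d}{\mathrm dy}\big[y^2(P_\lambda+N_\lambda)\big]=4yP_\lambda,
\end{equation}
and $N_\lambda\to2$, $T_\lambda\to0$ as $y\uparrow1$.
\end{proposition}

The second one writes $\bL$ as a sum of Bregman distances. Let
\[
p_\ell(q)=a_\ell(2q+1)+c_\ell(q^3+2q^2+2q+1).
\]

\begin{proposition}\label{prp:L}
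Every droplet satisfies
\begin{equation}\label{eq:Lrep}
\bL(v)=\int_0^{r_*}\big[2u^2(w-\bar w)^2+s^2(q-1)^2p_E(q)\big]\rdr\ \ge\ \frac14\int_0^{r_*}s^2z\,(q-1)^2\rdr .
\end{equation}
\end{proposition}

The third one is the core inequality.

\begin{proposition}\label{prp:core}
Every regular droplet satisfies $\int W^2\rdr\le2\bD(v)+r_*^4$ and
\begin{equation}\label{eq:core}
\bR(v)\ge\int\big[u^2\lambda(w)-W^2+2rW\big]\rdr\ge\max\Big\{\frac12\bL(v),\ \frac23\int_0^{r_*}r^2q^3(q-1)^2\rdr\Big\}.
\end{equation}
\end{proposition}

\subsection{The auxiliary equation}
The next function is the coefficient of the divergence that compensates the curvature term.

\begin{lemma}\label{lem:phi}
There is an even function $\phi\in C^2(\R)$ with $\phi(0)=0$ that solves
\begin{equation}\label{eq:phi}
(\Omega\phi')'=\Big(4w+\frac1\Theta\Big)\phi'+4\phi-wX'\qquad\text{for }w\ne0,
\end{equation}
and for which $f=\phi/X$ and $g=\phi'/X'$ satisfy $0\le f\le\frac13$ and $0\le g\le\frac57$.
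\end{lemma}
\begin{proof}
In terms of $f$ and $g$, equation \eqref{eq:phi} reads (see Appendix~\ref{app})
\begin{equation}\label{eq:fg}
(Xf)'=X'g,\qquad\frac\Omega w\,g'=A_1g+A_2f-1,
\end{equation}
where
\[
A_2=\frac4{1+e}\in[1,2],\qquad A_1=3-A_2+\frac{\Theta^2}{2\Omega X(1+e)}=1+\frac{2\nu X+(Q')^{-2}}{1+(1-\nu)X}.
\]
Clearly $A_1+A_2>3$. Proposition~\ref{prp:Q} gives $(Q')^{-2}\ge4\nu$, and so $A_1\ge1+\frac{2\nu}{1-\nu}\ge\frac75$.

Since $f(w)$ is an average of $g$ over $[0,w]$, system \eqref{eq:fg} is a linear Volterra equation for $g$ with locally bounded kernel. For each value $g(0)=f(0)=\theta$, it has a unique solution on $[0,\infty)$, which depends continuously on $\theta$ and has $g'(0)=0$. The regions $\{f>\frac13,\,g>\frac13\}$ and $\{f<0,\,g<0\}$ are forward invariant. The sets of those $\theta$ for which the solution enters the first or the second region are therefore disjoint. They are also open and non-empty. Hence there is a $\theta\in[0,\frac13]$ whose solution enters neither region.

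For this solution, $f'$ has the sign of $g-f$. So $f$ cannot leave $[0,\frac13]$ without entering one of the two regions. If $g(w_1)>\frac57$ at some point, then $g$ increases from there on by \eqref{eq:fg}. As $X\to\infty$, the average $f$ would eventually exceed $\frac13$. If $g(w_1)<0$, then $g$ decreases from there on because $A_2f\le\frac23$, and $f$ would become negative. The even extension of $\phi=Xf$ has the stated properties.
\end{proof}

Define the odd function $\chi=w(1+X)+\Omega\phi'-4w\phi$. Then \eqref{eq:phi} is equivalent to
\begin{equation}\label{eq:chi}
\chi'=1+X+\phi'/\Theta .
\end{equation}
Further, let
\begin{equation}\label{eq:deflambda}
\zeta=12\chi-4\Theta\Omega-\frac{16\phi}\Theta,\qquad B=\Theta^2+4\Omega+\frac{4\chi}\Theta,\qquad\lambda=w\zeta-B .
\end{equation}
By the bounds on $\Theta$, $\Omega$, $f$ and $g$, we have $|\chi|+|\zeta|\le C(|w|+|w|^5)$. It is verified in Appendix~\ref{app} that
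\begin{equation}\label{eq:zetaprime}
B'=w\zeta',\qquad\Omega\zeta'=2\Theta^2+12\Omega+\frac{16\phi}{\Theta^2}-\frac{4\chi}\Theta=2B-\frac\zeta\Theta .
\end{equation}
In particular, $\lambda'=\zeta$ and $\lambda\in C^2(\R)$.

\subsection{Reduction to first order}
\begin{proof}[Proof of Proposition~\ref{prp:third}]
We begin with the properties of $\lambda$, and omit the index on $N$, $T$ and $P$. Since $P=\bar vB$, the identity $N+T=2P$ is contained in \eqref{eq:zetaprime}. The quotients $\phi/\Theta^2$ and $\chi/\Theta$, as well as $\Omega$, are $O(w^2)$ for large $w$, and $\bar v\bar w^2\to0$ as $y\uparrow1$. Thus $T\to0$, and $N=2y^2+o(1)\to2$.

Let $\Sigma=\zeta/\Theta$ and $H=\Omega\Theta\Sigma'$. By \eqref{eq:dict} and \eqref{eq:zetaprime},
\[
H=\Omega\zeta'-(1+X)\Sigma=2B-(2+X)\Sigma,\qquad H'=(X-2)\Sigma'+(e-1)\Theta\Sigma .
\]
With \eqref{eq:dict}, the last relation takes the form
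\begin{equation}\label{eq:H}
\frac{\mathrm d}{\mathrm dw}\big(y^2\bar u\,H\big)=y^2\bar u\,(e-1)\,\Theta\,\Sigma .
\end{equation}
At $w=0$ we have $\Omega\Theta'=1$, hence $\Omega\zeta'=\Sigma$, and so
\[
\Sigma(0)=B(0)=4\Omega(0)\big(1+\chi'(0)\big)=8\Omega(0)\big(1+g(0)\big)>0 .
\]
As long as $\Sigma$ is positive, \eqref{eq:H} and $e\ge1$ imply $H\ge0$, so that $\Sigma$ increases. Therefore $\Sigma>0$ and $H\ge0$ for all $w\geq0$. In particular, $T\ge0$. Next,
\[
y\frac{\mathrm dP}{\mathrm dy}=-XT,\qquad y\frac{\mathrm dT}{\mathrm dy}=\bar vH-2XT,\qquad y\frac{\mathrm dN}{\mathrm dy}=-\bar vH=(1+X)T-N .
\]
So $N$ decreases to its limit $2$. Moreover, $y\frac{\mathrm d}{\mathrm dy}(P+N)=T-N=2P-2N$, which is the last identity in \eqref{eq:lambda}.

We turn to \eqref{eq:third}. On $\{v>0\}$, let $\alpha=uw_r$ and $\beta=uw/r$, so that $\Delta v=2(w^2-\alpha-\beta)$. The functions $\Theta$, $\Omega$, $X$, $\phi$, $\chi$ are now evaluated at the slope $w=-u_r$ of the droplet. We compare $V$ with $u\Theta$, which equals $V$ when $v=\bar v_s$. Put $\psi=\chi+w-w^2\Theta$ and $F=X-\phi$. Then
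\begin{align*}
\tfrac1r(ru^3\Theta)_r&=u^2\Big[\Theta'\alpha+\frac\Theta w\beta-3X\Big],\\
\tfrac1r(ru^3\psi+u^4F)_r&=u^2\Big[\psi'\alpha+\frac\psi w\beta-3w\psi+\frac{F'}w\alpha\beta-4F\beta\Big].
\end{align*}
All quotients by $w$ extend continuously to $w=0$. With $J=2ru^3\Theta\,\Delta v+4ru^3\psi+4u^4F$, it follows that
\begin{equation}\label{eq:pointwise}
V^2\ge2u\Theta\,V-u^2\Theta^2=u^2\big(4\Pi-\Theta^2\big)+\tfrac1rJ_r,
\end{equation}
where
\[
\Pi=\frac\Theta w\big[e\alpha^2+(1+e)g\,\alpha\beta+\beta^2\big]-(1+X+\chi')\alpha-\Big(1-X+\frac\chi w+4\phi\Big)\beta+3w(\chi+w).
\]
For $e\in[1,3]$ we have $4e/(1+e)^2\ge\frac34>(\frac57)^2$. By Lemma~\ref{lem:phi}, the quadratic form in the square bracket is thus positive definite. At the point $(\alpha,\beta)=(\Omega,w/\Theta)$, the derivative $\partial_\alpha\Pi$ vanishes by \eqref{eq:chi}, and $\partial_\beta\Pi$ vanishes by the definition of $\chi$. So this point is the minimum, and
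\[
\Pi\ge3w(\chi+w)-\Theta'\Omega^2-\frac{w+\Omega\phi'}\Theta=3w\chi+4w^2-\Omega(1+X)-\frac{\chi+4w\phi}\Theta .
\]
In view of \eqref{eq:deflambda}, this means $4\Pi-\Theta^2\ge\lambda(w)+16w^2$.

We insert this into \eqref{eq:pointwise}, multiply by $\gamma(u/\delta)$ and integrate. Here $\gamma\ge0$ is a smooth function that vanishes on $[0,1]$ and equals one on $[2,\infty)$. There is no boundary term at $r=0$: if $v(0)>0$, then $v\in H^3$ near the origin, so $w\to0$ and $r\Delta v\to0$. Since $|\beta|\le|D^2v|$ and $|F|\le X$, we have
\[
|J|\le Cru^3\big(|\Theta||D^2v|+|w|+|w|^5\big).
\]
The term produced by differentiating the cut-off is therefore bounded by
\[
C\int_{\{\delta<u<2\delta\}}u^2\big(w^2|D^2v|^2+w^2+w^6\big)\rdr,
\]
which tends to zero as $\delta\downarrow0$ by \eqref{eq:regular}. As $|\lambda|\le C(1+w^6)$ and $16\int u^2w^2\rdr=8\bE(v)$, dominated convergence yields \eqref{eq:third}.
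\end{proof}

\subsection{Representation by Bregman distances}\label{sct:bregman}
Let $d_\ell(w|\bar w)=\ell(w)-\ell(\bar w)-\ell'(\bar w)(w-\bar w)$.

\begin{lemma}\label{lem:field}
Let $v$ be a droplet, let $\ell\in C^2(\R)$ be even with $|\ell'|\le C(1+|w|^5)$, and let $S\in C^1((0,1))$. Then, a.e.\ on $(0,r_*)$,
\begin{align}
u^2\ell(w)&=u^2d_\ell(w|\bar w)+s^2(q-1)^2p_\ell(q)-\tfrac1{3r}\big(r\ell'(\bar w)u^3\big)_r\nonumber\\
&\qquad+s^2\big[(3a_\ell-P_\ell)q^2-a_\ell+c_\ell(q^2-1)\big],\label{eq:field}\\
\tfrac1r\big(s^4S(\eta)\big)_r&=s^2\Big[\frac{S'}\eta+\frac\omega{\eta^2}(\eta S'-4S)(q^2-1)\Big].\label{eq:null}
\end{align}
Moreover, $r\ell'(\bar w)u^3\to0$ as $r\downarrow0$ and as $r\uparrow r_*$.
\end{lemma}
\begin{proof}
We have $u^2\ell(w)=u^2d_\ell(w|\bar w)+u^2\ell'(\bar w)w-s^2P_\ell\,q^2$. Since $\mathrm d\bar w/\mathrm dy=\Omega/\bar u$, it follows from \eqref{eq:setaprime} that
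\[
u^2\ell'(\bar w)w+\tfrac1{3r}\big(r\ell'(\bar w)u^3\big)_r=s^2\big[2a_\ell\,q^3+c_\ell(q^5-q^3)\big].
\]
Now \eqref{eq:field} is a consequence of
\[
2q^3=(q-1)^2(2q+1)+3q^2-1,\qquad q^5-q^3=(q-1)^2(q^3+2q^2+2q+1)+q^2-1 .
\]
Identity \eqref{eq:null} is immediate from \eqref{eq:setaprime}. The limit at $r=0$ holds since $v$ grows at most logarithmically. Near $r_*$, the function $m$ is comparable to $z^{5/2}$ and $\bar w$ to $z^{-1/4}$. Thus $\ell'(\bar w)=O(m^{-1/2})$, whereas $ru^3=o(m^{1/2})$ by \eqref{eq:radial}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:L}]
For $\ell=2w^2$, we obtain from \eqref{eq:dict} and \eqref{eq:e}
\[
T_E=2QQ',\qquad N_E=T_E+y^2\big((Q')^2-2QQ''\big),\qquad3a_E-P_E=-\bar v\Delta\bar v .
\]
By \eqref{eq:Q}, $\mathrm dN_E/\mathrm dz=2-2QQ''$, and $N_E$ vanishes at $z=0$. Proposition~\ref{prp:Q} thus implies
\begin{equation}\label{eq:NE}
\tfrac32z\le N_E\le2z,\qquad0\le T_E\le N_E .
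\end{equation}
Define
\[
S_E=\tfrac14y^4k-\tfrac14y^2\big(a_E+\tfrac13N_E\big)+\bar m\,\Delta\bar v .
\]
Then $S_E(0)=M\Delta\bar v(0)$, and $S_E\to0$ as $y\uparrow1$ by \eqref{eq:edge}. It is verified in Appendix~\ref{app} that
\begin{equation}\label{eq:SE}
S_E'=y\big(y^2k-a_E-\bar v\Delta\bar v\big).
\end{equation}
With \eqref{eq:omega}, this gives $\omega y^{-2}(yS_E'-4S_E)=c_E-\bar v\Delta\bar v$. Hence Lemma~\ref{lem:field} yields
\[
2u^2w^2+r^2k(\eta)=2u^2(w-\bar w)^2+s^2(q-1)^2p_E(q)+\tfrac1r\big(s^4S_E-\tfrac43r\bar wu^3\big)_r .
\]
By integration, $\bE(v)+\bK(v)+M\Delta\bar v(0)$ equals the first integral in \eqref{eq:Lrep}. That integral vanishes for $v=\bar v$, which proves the identity. The inequality holds since $p_E\ge a_E\ge z/4$ by \eqref{eq:NE}.
\end{proof}

\subsection{Proof of the core inequality}
\begin{proof}[Proof of Proposition~\ref{prp:core}]
We apply Lemma~\ref{lem:field} with $\ell=\lambda$, for which $3a_\lambda=P_\lambda$, and with
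\[
S_\lambda=\tfrac14y^2\big(y^2-\tfrac13(P_\lambda+N_\lambda)\big).
\]
By Proposition~\ref{prp:third}, $S_\lambda$ vanishes at $y=0$ and at $y=1$, and
\[
S_\lambda'=y(y^2-a_\lambda),\qquad\omega y^{-2}(yS_\lambda'-4S_\lambda)=c_\lambda .
\]
Further, $W^2-2rW=s^2\eta^2[(q-1)^2(q+1)^2-1]$. Therefore,
\begin{equation}\label{eq:Rrep}
u^2\lambda(w)-W^2+2rW=u^2d_\lambda(w|\bar w)+s^2(q-1)^2p(q)+\tfrac1r\big(s^4S_\lambda-\tfrac13r\lambda'(\bar w)u^3\big)_r,
\end{equation}
with the polynomial
\[
p(q)=p_\lambda(q)-\eta^2(q+1)^2=c_\lambda q^3+(2c_\lambda-\eta^2)q^2+(a_\lambda+c_\lambda-\eta^2)(2q+1).
\]
We compare it with $p_E(q)=c_Eq^3+2c_Eq^2+(a_E+c_E)(2q+1)$. From \eqref{eq:lambda} we know that $c_\lambda\ge\frac23\omega$ and $a_\lambda\ge\frac13$. From \eqref{eq:NE} we know that $c_E\le\frac23\omega z\le\frac13\omega$ and $a_E\le\frac23z$. Using $\eta^2\le\omega\le1$, we obtain
\[
c_\lambda\ge2c_E,\qquad2c_\lambda-\eta^2\ge\tfrac13\omega\ge c_E,\qquad a_\lambda+c_\lambda-\eta^2\ge\tfrac13(1-\eta^2)=\tfrac23z\ge\tfrac12(a_E+c_E).
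\]
Hence $p(q)\ge\frac12p_E(q)$ and $s^2p(q)\ge\frac23r^2q^3$ for all $q\ge0$. Also,
\begin{equation}\label{eq:convex}
\lambda''=4N_\lambda/N_E\ge4/z\ge8,
\end{equation}
so that $d_\lambda(w|\bar w)\ge4(w-\bar w)^2$.

Now integrate \eqref{eq:Rrep} over $(\delta,r_*-\delta)$. The boundary terms vanish as $\delta\downarrow0$, and the other terms on the right-hand side are non-negative. Since $W^2-2rW\ge\frac12W^2-2r^2$, we first conclude with \eqref{eq:third} that
\[
\int W^2\rdr\le2\int u^2\lambda(w)\rdr+r_*^4\le2\bD(v)+r_*^4 .
\]
So all terms are integrable on $(0,r_*)$. The second inequality in \eqref{eq:core} follows by comparison with \eqref{eq:Lrep}, and the first one is \eqref{eq:third}.
\end{proof}

\section{Convergence to equilibrium}\label{sct:longtime}
Three lemmas remain. The first is an inequality of Csisz\'ar--Kullback type.

\begin{lemma}\label{lem:ck}
Every droplet satisfies $\|v-\bar v\|_{L^1}^2\le C\,\bL(v)$.
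\end{lemma}
\begin{proof}
Let $\hat v(r)=\bar v_{s(r)}(r)=s^2Q(z)$ for $r<r_*$, and $\hat v=0$ otherwise. Put $I=\int|v-\hat v|\rdr$. We have $|v-\hat v|=s^2Q\,|q-1|(q+1)$, and $Q\le Cz$ by convexity. The Cauchy--Schwarz inequality and \eqref{eq:Lrep} give
\[
I^2\le C\,\bL(v)\int(v+\hat v)\rdr\le C\,\bL(v)\,(2M+I).
\]
Both $\bar v_s(r)$ and the mass of $\bar v_s$ outside the radius $r$ increase with $s$. Hence the function $\sigma(r)=\operatorname{sign}(m(r)-\bar m(r))$ satisfies $\sigma(\hat v-\bar v)=|\hat v-\bar v|$, where $\bar m$ is extended by zero. Since $|m-\bar m|$ vanishes at zero and at infinity, $\int\sigma(v-\bar v)\rdr=0$. Thus
\[
\int|\hat v-\bar v|\rdr=\int\sigma(\hat v-v)\rdr\le I,\qquad\text{and so}\qquad\int|v-\bar v|\rdr\le2I .
\]
This proves the claim if $\bL(v)\le1$. Otherwise it is trivial, because both functions have mass $M$.
\end{proof}

The second lemma controls the error caused by the cubic part of the mobility.

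\begin{lemma}\label{lem:cubic}
Every regular droplet satisfies $\int vW^2\rdr\le C(1+\bR(v))$.
\end{lemma}
\begin{proof}
Let $G=\{q^2>2\}$. By \eqref{eq:core}, $\int_Gr^2q^5\rdr\le C\bR$. Young's inequality gives
\[
vW^2=r^2vq^4\le4r^2v+r^2v^5+\mathbf 1_G\,r^2q^5,
\]
so it remains to estimate the first two terms.

There is a numerical constant $r_0$ such that $\eta\ge\frac12$ whenever $r\ge r_0$, because $m\le M$. For these $r$ we have $m\le Cr^4(1-\eta)^{5/2}$, and thus $m\le M^{3/5}m^{2/5}\le Cr^2k(\eta)$ by \eqref{eq:omegabound}. Consequently,
\[
\int r^2v\rdr=2\int m\rdr\le C(1+\bK)\le C(1+\bL)\le C(1+\bR).
\]

The function $W^2-2rW=r^2q^2(q^2-2)$ is non-positive outside $G$. So \eqref{eq:core} implies $\int u^2\lambda(w)\rdr\le C\bR$. By \eqref{eq:convex} we have $\lambda''\ge w^4/C$, and hence $\lambda\ge w^6/C-C$. H\"older's inequality now yields
\[
\bE^3\le C\int u^2w^6\rdr\le C(1+\bR).
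\]
Finally, $r^2v^3\le C\bE$ by \eqref{eq:radial}, and $\int v^2\rdr\le C\bE^{1/2}$ by Nash's inequality. Therefore $\int r^2v^5\rdr\le C\bE^{3/2}\le C(1+\bR)$.
\end{proof}

The third lemma shows that $\bK$ generates the frozen force.

\begin{lemma}\label{lem:chain}
Along a radial solution, $\tau\mapsto\bK(v(\tau))$ is locally absolutely continuous, and
\[
\frac{\mathrm d}{\mathrm d\tau}\bK(v)=\int W\big[(1+\eps v)V-r\big]\rdr\qquad\text{for a.e.\ }\tau .
\]
\end{lemma}
\begin{proof}
Write $\bK(v)=\int\mathcal K(r,m(r))\dd r$, where $\mathcal K(r,m)=r^3k(\eta)$ and $m=r^4\bar m(\eta)/\eta^4$. The function $\mathcal K(r,\cdot)$ is continuous on $[0,\infty)$ with $\mathcal K(r,0)=0$, and it is smooth for $m>0$. Since $\partial_\eta m=-r^4\bar v/(\omega\eta^3)$, we have $\partial_m\mathcal K=r/(s^2\bar v(\eta))$, and so $v\,\partial_m\mathcal K=W$.

By \eqref{eq:evol}, $\partial_\tau m$ is locally integrable. Hence $m(\cdot,r)$ is locally absolutely continuous for a.e.\ $r$. The same is true for $\mathcal K(r,\max\{m,\delta\})$ with $\delta>0$, whose time derivative is
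\[
\mathbf 1_{\{m>\delta\}}\,rW\big[(1+\eps v)V-r\big].
\]
Proposition~\ref{prp:core} and Lemma~\ref{lem:cubic} show that $\int W^2\rdr$, $\bR$ and $\int vW^2\rdr$ are locally integrable in time. By \eqref{hyp:bernis}, so is $\int(1+\eps v)V^2\rdr$. We may therefore integrate in $\tau$ and $r$, and let $\delta\downarrow0$ by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We add the energy inequality in \eqref{eq:evol} and the identity in Lemma~\ref{lem:chain}. Since $V^2-VW\ge\frac12(V^2-W^2)$ and $V^2-VW\ge-\frac14W^2$, we obtain
\begin{align*}
\frac{\mathrm d}{\mathrm d\tau}\bL(v)&\le4\bE(v)-\int\big[(1+\eps v)(V^2-VW)+rW\big]\rdr\\
&\le-\frac12\bR(v)+\frac\eps4\int vW^2\rdr
\end{align*}
in the sense of distributions. If $\kappa=0$, then $\frac{\mathrm d}{\mathrm d\tau}\bL\le-\frac14\bL$ by \eqref{eq:core}. Together with $\limsup_{\tau\downarrow0}\bL(v(\tau))\le\bL(v(0))$, this gives \eqref{eq:decay} for a.e.\ $\tau$. It extends to all $\tau$, because $\bK(v(\tau))$ is continuous and $\bE(v(\tau))$ is lower semi-continuous.

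If $\kappa>0$, we use Lemma~\ref{lem:cubic} in addition. As soon as $\eps=\kappa e^{-2\tau}$ is small enough,
\[
\frac{\mathrm d}{\mathrm d\tau}\bL\le-\Big(\frac12-C\eps\Big)\bR+C\eps\le-\Big(\frac14-\frac{C\eps}2\Big)\bL+C\eps .
\]
Both $\eps$ and $e^{\tau/4}\eps$ are integrable in $\tau$, and $\bL(v(\tau))$ is locally bounded. By Gronwall's lemma, $e^{\tau/4}\bL(v(\tau))$ is bounded.

Lemma~\ref{lem:ck} now shows that $\|v(\tau)-\bar v\|_{L^1}=O(e^{-\tau/8})$. This is \eqref{eq:L1}, since \eqref{eq:scaling} preserves the $L^1$-norm and $e^{\tau}=(1+8t)^{1/8}$. In particular, $m\to\bar m$ uniformly, so $\liminf\bK(v(\tau))\ge\bK(\bar v)$ by Fatou's lemma. As $\bL(v(\tau))\to0$, it follows that $\limsup\bE(v(\tau))\le\bE(\bar v)$. Hence the gradients converge strongly in $L^2$. Convergence of $v(\tau)$ itself in $L^2$ follows from Nash's inequality.
\end{proof}

\appendix

\section{Verification of the identities}\label{app}

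\emph{Identity \eqref{eq:fg}.} By \eqref{eq:dict}, we have $\Omega X'=\Omega\Theta+w(1+X)$, and so
\[
(\Omega X')'=\Theta\Omega'+2(1+X)+wX'.
\]
Equation \eqref{eq:Omega} gives $\Theta\Omega'=2X-1+e-\Theta^2/(2\Omega)$, and $X'=(1+e)\Theta$. Substituting $\phi'=X'g$ and $\phi=Xf$ into \eqref{eq:phi}, we get
\[
\Omega X'g'=\Big(3wX'-4X+\frac{\Theta^2}{2\Omega}\Big)g+4Xf-wX'.
\]
Division by $wX'=(1+e)X$ yields \eqref{eq:fg}. The second formula for $A_1$ follows from
\[
3-A_2=1+\frac{2\nu X}{1+(1-\nu)X},\qquad\Omega X(1+e)=2w^2\big(1+(1-\nu)X\big),\qquad\frac\Theta w=\frac2{Q'} .
\]

\medskip
\emph{Identity \eqref{eq:zetaprime}.} We differentiate \eqref{eq:deflambda} and use \eqref{eq:chi} and $\Omega\Theta'=1+X$:
\begin{align*}
\Omega\zeta'&=8\Omega(1+X)-4\Theta\,\Omega\Omega'-\frac{4\,\Omega\phi'}\Theta+\frac{16\phi(1+X)}{\Theta^2},\\
\Omega B'&=2\Theta(1+X)+4\,\Omega\Omega'+\frac{4\Omega(1+X)}\Theta+\frac{4\,\Omega\phi'}{\Theta^2}-\frac{4\chi(1+X)}{\Theta^2}.
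\end{align*}
Insert \eqref{eq:Omega} and $\Omega\phi'=\chi-w(1+X)+4w\phi$. The first line becomes
\[
2\Theta^2+12\Omega+\frac{16\phi}{\Theta^2}-\frac{4\chi}\Theta,
\]
and the second line becomes $w$ times this expression. Adding $\zeta/\Theta=12\chi/\Theta-4\Omega-16\phi/\Theta^2$ to it gives $2B$.

\medskip
\emph{Identity \eqref{eq:SE}.} Let $b=a_E+\frac13N_E=\frac16T_E+\frac12N_E$. Then $\mathrm db/\mathrm dz=1+\frac13((Q')^2-2QQ'')$, and thus
\[
\frac{\mathrm d}{\mathrm dy}(y^2b)=2yb-y^3-\frac y3(N_E-T_E)=4ya_E-y^3 .
\]
Further, $y^4k'=-y^3/\omega=-y^3-4y\bar m/\bar v$ by \eqref{eq:omega}, and $(\bar m\Delta\bar v)'=-y\bar v\Delta\bar v+y\bar m/\bar v$ by \eqref{eq:profile}. These three relations give \eqref{eq:SE}.

\end{document}
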